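# A short proof of the Kardaras–Žitković theorem on forward-convex convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kardaras and Žitković proved that all forward convex combinations of a sequence of nonnegative random variables converge in probability to the same finite limit if and only if the sequence converges in $L^1(Q)$ for some equivalent probability $Q$. We give a short, self-contained proof of their full theorem. We cut the sequence into finite blocks, maximize $E[1-e^{-h}]$ over the convex hull of each block, and take the product of the resulting weights $e^{-h}$ as the density. The proof uses no separation theorem, bipolar theorem, exhaustion argument or boundedness in probability.

## 1. The theorem

Let $(\Omega,\mathcal F,P)$ be any probability space. Let $L_+$ be the set of $[0,\infty]$-valued random variables modulo null sets, with the metric
$$d(g,h)=E\,|e^{-g}-e^{-h}|.$$
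Let $L^0_+\subset L_+$ consist of the a.s. finite ones. Unless stated otherwise, limits and closures are taken in $L_+$. This topology is unchanged when $P$ is replaced by an equivalent probability. On $L^0_+$ it is the topology of convergence in probability, and there $d(g,h)\le E|g-h|$.

A *forward sequence* of $(f_n)$ is a sequence $(\bar f_n)$ with $\bar f_n\in\operatorname{conv}\{f_n,f_{n+1},\dots\}$ for all $n$. Put
$$\Delta=\Big\{\alpha\in[0,1]^{\mathbb N}:\ \sum_n\alpha_n\le1\Big\}.$$

Kardaras and Žitković [KZ] treat two cases: $f_n\to f$ in probability, and $f=0$ with no convergence assumption. Hypothesis (H) below holds in both.

**Theorem.** *Let $f,f_1,f_2,\dots\in L^0_+$ satisfy*
$$(f-f_n)^+\to0\quad\text{in probability}.\tag{H}$$
*The following are equivalent.*

1. *Every forward sequence of $(f_n)$ converges to $f$.*
2. *Every forward sequence of $(f_n)$ that converges in $L_+$ has limit $f$.*
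3. *There is a probability $Q\sim P$ with $\sup_nE_Q[f_n]<\infty$ and $E_Q|f_n-f|\to0$.*

**(a)** *If these conditions hold, then*
$$\overline{\operatorname{conv}}\{f_1,f_2,\dots\}=\Big\{\sum_n\alpha_nf_n+\Big(1-\sum_n\alpha_n\Big)f:\ \alpha\in\Delta\Big\}.$$
*For every $Q$ as in (3), this set is compact in $L^1(Q)$, and its $L^1(Q)$-topology is the topology of convergence in probability. In particular, it is compact and locally convex in the latter topology.*

**(b)** *If the conditions fail, then the set $\mathcal C\subseteq L_+$ of limits of forward sequences of $(f_n)$ contains an element other than $f$, and $f\le g$ a.s. for every $g\in\mathcal C$. If moreover $f_n\to f$, then $\{f\}\subsetneq\mathcal C$.*

The proviso in the last sentence is needed. Read literally, the theorem in [KZ] also asserts $f\in\mathcal C$ when $f=0$ and convergence is not assumed, but $f_n\equiv1$ gives $\mathcal C=\{1\}$. Every other assertion of their theorem is contained in the statement above.

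## 2. Earlier proofs and what is new

The difficulty is to construct $Q$ in the implication (2)⇒(3). I know of two earlier approaches.

**Kardaras and Žitković [KZ]** first treat $f=0$, in five steps.

- They analyse the solid hulls of the closed convex tails using the Delbaen–Schachermayer lemma [DS, Lemma A1.1].
- They prove boundedness in probability using the Brannath–Schachermayer decomposition [BS].
- They obtain $L^1$-boundedness under a new measure from an existence theorem for numéraires.
- They use the bipolar theorem for $L^0_+$ [BS] to find large events on which $L^1$-convergence holds.
- They glue these events into a density.

Kardaras [K] later extended the result to convex solid sets, again using polar sets.

**Gao, Leung and Xanthos** simplified the proof of Kardaras's extension by means of a local Hahn–Banach theorem [GLX1]. They developed this method in [GLX2], which includes an alternative proof of the Kardaras–Žitković characterization. Theirs is the simplest earlier approach known to me. It starts from an $L^1$-bounded convex set, which [BS] supplies once boundedness in probability is known. It builds a seminorm from a sequence of convex solid sets. Hahn–Banach and $L^1$–$L^\infty$ duality then give a nonzero weight supported in a prescribed event, and an exhaustion argument produces a strictly positive density [GLX2, §§2–3].

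**What is new** is a direct construction of the density, in Lemma 1 and Proposition 3. It replaces the boundedness, preliminary $L^1$-bound, separation and exhaustion steps by a finite-dimensional maximization and a product. The construction works because one number, $E[1-e^{-h}]$, both measures the mass that the weight $e^{-h}$ removes and bounds the weighted mean of every member of the block. The whole proof uses only Fatou's lemma, monotone and dominated convergence, completeness of $L^2$, and elementary compactness.

The other ingredients are known, and are proved here in full. Lemma 2 is the near-maximizer argument of [DS, Lemma A1.1], shortened by an exact identity. The reduction to $f=0$ uses the same identity as [GLX2, §3]. Part (a) condenses the argument of [KZ]. Using marginal utility at an optimum as a density is a classical idea in finance; see Rogers [R]. It also underlies the numéraire step of [KZ].

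## 3. Construction of the density

Let $u(x)=1-e^{-x}$, and for $h\in L_+$ let
$$U(h)=E[u(h)]=d(h,0)\in[0,1].$$

**Lemma 1.** *Let $K$ be the convex hull of finitely many elements of $L^0_+$. There is $h\in K$ such that*
$$E[g\,e^{-h}]\le U(h)\qquad\text{for all }g\in K.$$

*Proof.* By bounded convergence, $U$ is a continuous function of the finitely many convex weights. So it attains its maximum over $K$ at some $h$. For $g\in K$ and $0<t\le1$, put
$$D_t=\frac{u(h+t(g-h))-u(h)}{t}.$$
Maximality gives $E[D_t]\le0$, and concavity gives $D_t\ge u(g)-u(h)\ge-1$. As $t\downarrow0$ we have $D_t\to(g-h)e^{-h}$, so Fatou's lemma gives $E[(g-h)e^{-h}]\le0$. The claim follows because $0\le he^{-h}\le1-e^{-h}$. ∎

For the rest of this section, let $(g_n)$ be a sequence in $L^0_+$ such that
$$\text{every forward sequence of }(g_n)\text{ that converges in }L_+\text{ has limit }0.\tag{$*$}$$
Put $K_n=\operatorname{conv}\{g_n,g_{n+1},\dots\}$ and $\delta_n=\sup_{h\in K_n}U(h)$.

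**Lemma 2.** *Under $(*)$, $\delta_n\to0$.*

*Proof.* The numbers $\delta_n$ decrease to some $\delta\ge0$. Choose $v_n\in K_n$ with $U(v_n)\to\delta$. For $m\ge n$, the midpoint of $v_n$ and $v_m$ lies in $K_n$. Expanding the square therefore gives
$$E\big[(e^{-v_n/2}-e^{-v_m/2})^2\big]=2U\Big(\frac{v_n+v_m}{2}\Big)-U(v_n)-U(v_m)\le2\delta_n-U(v_n)-U(v_m).$$
The right side tends to $0$ as $n,m\to\infty$. Hence $e^{-v_n/2}$ converges in $L^2$ to a $[0,1]$-valued random variable, which we write as $e^{-v/2}$ with $v\in L_+$. Then $v_n\to v$, so $v=0$ by $(*)$. Thus $\delta=\lim_n d(v_n,0)=0$. ∎

**Proposition 3.** *Under $(*)$, there is a random variable $Z$ with $0<Z\le1$ a.s. such that $E[Zg_n]\le1$ for all $n$ and $E[Zg_n]\to0$.*

*Proof.* By Lemma 2, choose $1=n_1<n_2<\cdots$ with $\sum_k\delta_{n_k}<\infty$. Apply Lemma 1 to $\operatorname{conv}\{g_n:n_k\le n<n_{k+1}\}$ to obtain $h_k$, and set
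$$Z=\prod_{k\ge1}e^{-h_k}.$$
Each factor lies in $(0,1]$, because $h_k$ is a.s. finite. Also,
$$E\sum_k(1-e^{-h_k})=\sum_kU(h_k)\le\sum_k\delta_{n_k}<\infty.$$
A product of numbers $z_k\in(0,1]$ with $\sum_k(1-z_k)<\infty$ is positive, so $Z>0$ a.s. Finally, for $n_k\le n<n_{k+1}$,
$$E[Zg_n]\le E[e^{-h_k}g_n]\le U(h_k)\le\delta_{n_k}.$$
The right side is at most $1$ and tends to $0$ as $k\to\infty$. ∎

## 4. Proof of the theorem

The theorem depends on $P$ only through its null sets. Replacing $P$ by the probability with density proportional to $e^{-f}$, we may assume $E[f]<\infty$. Put $g_n=|f_n-f|$, so that
$$f+g_n=f_n+2(f-f_n)^+.$$
Since $(f-f_n)^+\le f$, hypothesis (H) and dominated convergence give $E[(f-f_n)^+]\to0$. Hence, whenever $(\bar f_n)$ and $(\bar g_n)$ are forward sequences of $(f_n)$ and $(g_n)$ formed with the same weights,
$$d(\bar f_n,\,f+\bar g_n)\le2\sup_{k\ge n}E[(f-f_k)^+]\to0.\tag{$**$}$$

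**(1)⇒(2).** Limits in $L_+$ are unique.

**(2)⇒(3).** Suppose that a forward sequence $(\bar g_n)$ of $(g_n)$ converges to $v\in L_+$. Then $f+\bar g_n\to f+v$, since adding $f$ does not increase $d$. By $(**)$, $\bar f_n\to f+v$. Condition (2) gives $f+v=f$, and $v=0$ because $f$ is finite.

Thus $(*)$ holds. Take $Z$ from Proposition 3 and define $Q\sim P$ by $dQ/dP=Z/E[Z]$. Then
$$E_Q|f_n-f|=\frac{E[Zg_n]}{E[Z]}\to0,\qquad E_Q[f_n]\le E_Q[f+g_n]\le\frac{E[f]+1}{E[Z]}.$$

**(3)⇒(1).** Every forward sequence satisfies $E_Q|\bar f_n-f|\le\sup_{k\ge n}E_Q|f_k-f|\to0$.

**Part (a).** Let $Q$ be any probability as in (3). Then $f$ and all $f_n$ belong to $L^1(Q)$. The set $\Delta$ is closed in $[0,1]^{\mathbb N}$, hence compact in the product topology. Define $T:\Delta\to L^1(Q)$ by
$$T\alpha=f+\sum_n\alpha_n(f_n-f)=\sum_n\alpha_nf_n+\Big(1-\sum_n\alpha_n\Big)f.$$
Both series converge absolutely in $L^1(Q)$, hence also a.s. The tail of the first series beyond $N$ has norm at most $\sup_{n>N}E_Q|f_n-f|$, uniformly in $\alpha$. So $T$ is a uniform limit of continuous maps, and $S=T(\Delta)$ is a compact convex subset of $L^1(Q)$.

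The inclusion of $S$, with its $L^1(Q)$-topology, into $L_+$ is a continuous injection of a compact space into a metric space. Hence the two topologies agree on $S$, and $S$ is closed in $L_+$. Since $S$ contains every $f_n$, it contains $\overline{\operatorname{conv}}\{f_1,f_2,\dots\}$. Conversely, each $T\alpha$ is the $L^1(Q)$-limit, as $N\to\infty$, of
$$\sum_{n\le N}\alpha_nf_n+\Big(1-\sum_{n\le N}\alpha_n\Big)f_{N+1}\in\operatorname{conv}\{f_1,f_2,\dots\}.$$
Thus $S=\overline{\operatorname{conv}}\{f_1,f_2,\dots\}$.

**Part (b).** The failure of (2) says exactly that $\mathcal C$ has an element other than $f$. If $\bar f_n\to g$, then $f+\bar g_n\to g$ by $(**)$. Since $\bar g_n\ge0$, passing to an a.s. convergent subsequence gives $g\ge f$. Finally, if $f_n\to f$, then $f\in\mathcal C$, because $(f_n)$ is a forward sequence of itself. ∎

## References

[BS] W. Brannath and W. Schachermayer, *A bipolar theorem for $L^0_+(\Omega,\mathcal F,P)$*, Séminaire de Probabilités XXXIII, Springer, 1999, 349–354.

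[DS] F. Delbaen and W. Schachermayer, *A general version of the fundamental theorem of asset pricing*, Math. Ann. 300 (1994), 463–520.

[GLX1] N. Gao, D. H. Leung and F. Xanthos, *A local Hahn–Banach theorem and its applications*, arXiv:1809.01795.

[GLX2] N. Gao, D. H. Leung and F. Xanthos, *On local convexity in $\mathbb L^0$ and switching probability measures*, arXiv:1902.00992.

[K] C. Kardaras, *Uniform integrability and local convexity in $\mathbb L^0$*, J. Funct. Anal. 266 (2014), 1913–1927.

[KZ] C. Kardaras and G. Žitković, *Forward-convex convergence in probability of sequences of nonnegative random variables*, Proc. Amer. Math. Soc. 141 (2013), 919–929; arXiv:1002.1889.

[R] L. C. G. Rogers, *Equivalent martingale measures and no-arbitrage*, Stochastics Stochastics Rep. 51 (1994), 41–49.
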